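\documentclass[12pt,onecolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Linear Optimality in Decentralized Stochastic Control, Beyond Nested Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since Witsenhausen's counterexample of 1968 it has been known that the solution of a decentralized linear-quadratic-Gaussian problem may be nonlinear, because the controllers can signal to each other through the plant. It has remained unclear when this actually happens. We give a small-gain test which certifies that a linear law is optimal among all nonlinear ones. It implies that a linear law is exactly optimal near every partially nested problem, on every sufficiently short horizon, and in weakly coupled networks, with a coupling threshold independent of the horizon and of the number of controllers. For two-stage problems the test is also necessary. In particular, we determine all parameter values for which an affine law is optimal in Witsenhausen's problem. The starting point is the device by which Georgiou and Lindquist showed that a controller learns nothing from its own feedback. We turn it into a sharp bound on what a controller can learn from the feedback of others.
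\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{L}{inear} dynamics, quadratic cost and Gaussian noise lead to a linear optimal controller, as long as there is a single controller with perfect recall. When several stations act on different data, the control of one station also serves as a message to the others, and a nonlinear law may do better \cite{Wits}. The general theorems that guarantee linear optimality assume a structure in which such messages are useless, and an arbitrarily small change of the plant can destroy that structure. The purpose of this paper is to decide whether linear laws are optimal in problems where signaling is possible.

Consider the system
\begin{equation}\label{eq:system}
\begin{cases}
dx=A(t)x\,dt+B(t)u\,dt+E(t)\,dw, & x(0)=X_0\xi,\\
dy=C(t)x\,dt+D(t)\,dw, & y(0)=0,
\end{cases}
\end{equation}
where $w$ is a standard Wiener process and $\xi$ an independent standard Gaussian vector. The control $u=(u_1,\dots,u_N)$ and the output $y=(y_1,\dots,y_N)$ are divided among $N$ stations. Sharing of data is described by a reflexive and transitive relation $\preceq$: station $i$ chooses $u_i$ from the past of
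\[
y_{[i]}:=(y_j)_{j\preceq i}.
\]
In the basic case $\preceq$ is equality and nothing is shared. The subscript $[i]$ will also select the corresponding rows of a matrix or operator. We assume that each $D_{[i]}D_{[i]}'$ is nonsingular on $[0,T]$, but allow any correlation between the noises of different stations. The common goal is to minimize
\begin{equation}\label{eq:cost}
J(u)=\E\left\{\int_0^T\big(x'Q(t)x+u'R(t)u\big)dt+x(T)'Sx(T)\right\},
\end{equation}
where $Q,S\geq0$ and $R>0$. All coefficients are continuous.

We settle two questions. The first is whether weak signaling can be ignored exactly, and not just to a good approximation as in \cite{SB}. We show that it can. If the effect of each station on the stations that do not know its data is small enough, then the optimal control is unique and linear (Theorems~\ref{thm:robust} and~\ref{thm:network}). The second question, which goes back to \cite{Wits,BB,WV}, is where linear optimality ends. We answer it for all two-stage problems with nondegenerate noise (Theorem~\ref{thm:twostage}). In Witsenhausen's problem, with control weight $k^2$ and initial variance $\sigma^2$, the boundary is the curve
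\begin{equation}\label{eq:curve}
k^2=\rho(2-\rho)(1+\rho)^2,\qquad \sigma=\frac{1}{(2-\rho)\sqrt{1-\rho^2}},\qquad 0<\rho<1 .
\end{equation}
Both answers come from one test, Theorem~\ref{thm:test}. Beyond two stages we prove only that this test is sufficient.

The idea is taken from the treatment of the separation principle by Georgiou and Lindquist \cite{GL}. They regard a feedback loop as a map between sample paths, and use a causal right inverse of the linear output map to carry signals from the output back to the noise input. They conclude that a well-posed loop leaves the observation filtration unchanged. With several stations this conclusion is false, but the device remains available. It represents everything that the other stations send to station $i$ as a nonanticipatory shift of the noise path. We show that the energy of this shift limits what station $i$ can gain.

As in \cite{GL}, it is convenient to work with an integrated form of the model. Let $\omega=(\xi,\dot w)$ and $z=(Q^{1/2}x,R^{1/2}u,S^{1/2}x(T))$. Then \eqref{eq:system} and \eqref{eq:cost} become
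\begin{equation}\label{eq:int}
z=Z\omega+Fu,\qquad \dot y=H\omega+Gu,\qquad J(u)=\E\|z\|^2,
\end{equation}
where $Z$, $F$, $H$, $G$ are deterministic linear operators and $G$ is a Volterra operator.

The paper is organized as follows. Section~\ref{sec:history} isolates the term responsible for signaling and reviews how it has been handled. Section~\ref{sec:signals} gives a precise meaning to \eqref{eq:int}, and Section~\ref{sec:key} contains the key lemma. The test and its consequences for \eqref{eq:system} are proved in Section~\ref{sec:main}. Section~\ref{sec:twostage} treats two-stage problems.

\section{Historical remarks}\label{sec:history}

The natural way to try to prove that a linear law $u=K\dot y$ is optimal is to expand the cost around it. Given any other control $u$, let $v:=u-K\dot y$ be its deviation from this law. Solving \eqref{eq:int} for $u$ gives
\begin{equation}\label{eq:closed}
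z=\bar Z\omega+\bar Fv,\qquad \dot y=\bar H\omega+\bar Gv,
\end{equation}
with the closed-loop operators
\[
\bar F=F(I-KG)^{-1},\quad \bar G=G(I-KG)^{-1},\quad \bar Z=Z+\bar FKH,\quad \bar H=H+\bar GKH .
\]
Write $J(K)$ for the cost of the linear law, and $\Lambda_i$ for the $i$th block row of $\Lambda:=\bar F^*\bar Z$. Then
\begin{equation}\label{eq:square}
J(u)=J(K)+\E\|\bar Fv\|^2+2\sum_{i=1}^N\E\langle\Lambda_i\omega,v_i\rangle .
\end{equation}
If $K$ is the best linear law, the Gaussian process $\Lambda_i\omega$ is at each time independent of what station $i$ would have observed {\em under that law}. However, $v_i$ is a function of the actual observations, and these contain the deviations of the other stations. Hence the last sum in \eqref{eq:square} need not vanish. This is the whole difficulty.

\begin{ex}
The sum vanishes for static teams, where $G=0$ \cite{Radner}. It vanishes for $N=1$, since the filtration then does not depend on the control \cite{GL}. Both cases are examples of {\em partially nested\/} problems \cite{HoChu}, which in our setting means that
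\begin{equation}\label{eq:nested}
G_{ij}=0\quad\text{unless } j\preceq i .
\end{equation}
Related sufficient conditions are quadratic invariance \cite{RL,Rot} and stochastic nestedness \cite{Yuksel}. All of these are exact structural constraints on the model.
\end{ex}

\begin{ex}\label{ex:wits}
In Witsenhausen's problem \cite{Wits}, $\xi$ and $\eta$ are independent standard Gaussian scalars and $k,\sigma>0$. The first station sees $\xi$ and produces $x_1=\sigma\xi+u_1$. The second sees $y_2=x_1+\eta$, and the cost is
\[
\E\{k^2u_1^2+(x_1-u_2)^2\}.
\]
Witsenhausen showed that affine laws are not optimal when $k\sigma=1$ and $k$ is small, and Mitter and Sahai \cite{MS} showed that they can lose by an unbounded factor. Wu and Verd\'u \cite{WV} proved that affine laws are asymptotically optimal as $\sigma\to0$, and strictly suboptimal for $k<0.564$ and large $\sigma$. They left open whether affine laws are ever exactly optimal.
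\end{ex}

\begin{ex}
Srikant and Ba\c{s}ar \cite{SB} studied teams whose information pattern is nonclassical only through a small coupling parameter, and constructed approximate solutions of every order in that parameter. An expansion of this kind cannot exclude a nonlinear improvement that is smaller than every power of the parameter. This is a real concern, since the improvements found in Section~\ref{sec:twostage} come from the Gaussian tails.
\end{ex}

\begin{remark}
Bansal and Ba\c{s}ar \cite{BB} used the converse to the coding theorem to prove linear optimality for a class of scalar two-stage problems. Their cost contains no product of the two controls, which excludes Example~\ref{ex:wits}. Information-theoretic bounds for that example were developed in \cite{GS,GPS}, and Choudhuri and Mitra \cite{CM} characterized its optimal cost in the limit of infinitely many parallel copies. A lower bound for that limit is also a lower bound for one copy, so \cite{CM} is the closest precedent for the sufficiency half of Corollary~\ref{cor:wits}. Coding over many copies, on the other hand, does not show that linear laws can be beaten in the scalar problem.
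\end{remark}

\begin{remark}
Recent work on dynamic problems with private observations restricts the strategies to be linear \cite{GSS}, or shows that a linear fixed point withstands nonlinear deviations by one station at a time \cite{Bab}. For a team the latter property is person-by-person optimality. It does not imply optimality, since signaling requires a sender and a receiver to deviate together.
\end{remark}

\section{Signals, sensors and linear laws}\label{sec:signals}

We work on a probability space with a filtration $\{\cF_t\}$ such that $\xi$ is $\cF_0$-measurable and $w$ is an $\{\cF_t\}$-Wiener process. We write $L^2$ for the square-integrable functions on $[0,T]$ of the appropriate dimension. A {\em signal\/} is a progressively measurable process $h$ with $\E\|h\|^2<\infty$.

\begin{defn}
A control $u$ is {\em admissible\/} if it is a signal and each $u_i$ is adapted to the filtration of $y_{[i]}$, where $y$ is the output produced by $u$.
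\end{defn}

This includes every finite-cost solution, strong or weak, of the feedback equations for any measurable nonanticipatory laws.

A bounded operator on $L^2$ is {\em causal\/} if, for each $t$, it maps functions vanishing on $[0,t]$ to such functions. By approximation with simple processes, a causal operator maps signals adapted to a given filtration to signals adapted to it. A {\em Volterra operator\/} is an integral operator whose kernel is square integrable and vanishes for $s>t$. If $V$ is a Volterra operator, then $I-V$ is invertible and $(I-V)^{-1}-I$ is again Volterra \cite{Smithies}. We write $\|X\|_2$ for the Hilbert--Schmidt norm of an integral operator $X$, and $[X]_+$ for the operator obtained by setting its kernel to zero for $s>t$.

Let $\cW:=\mathbb{R}^{\dim\xi}\oplus L^2$, with $L^2$ regarded as a subspace. For $e=(e_0,e_1)\in\cW$ put
\[
\omega(e):=e_0'\xi+\int_0^Te_1'\,dw .
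\]
These variables are jointly Gaussian, and their covariance is the inner product of $\cW$. A Hilbert--Schmidt operator $X$ on $\cW$ defines a random element $X\omega$ by $\langle X\omega,f\rangle=\omega(X^*f)$, and $\E\|X\omega\|^2=\|X\|_2^2$. For a signal $\theta$, the shifted noise $\omega+\theta$ is obtained by replacing $w$ with $w+\int_0^\cdot\theta\,dt$.

A {\em sensor\/} is an operator $H:\cW\to L^2$ of the form $He=H_0e_0+De_1+Ve_1$, where $V$ is Volterra and $D$ is a continuous matrix function with $DD'$ nonsingular. The equation $\dot y=H\omega+h$ means that $y$ is the continuous process with $y(0)=0$ and
\[
\int_0^Tg'\,dy=\omega(H^*g)+\langle g,h\rangle,\qquad g\in L^2 .
\]
With $D^+:=D'(DD')^{-1}$, every sensor has the causal right inverse
\begin{equation}\label{eq:rightinv}
H^{\rm -R}:=D^+(I+VD^+)^{-1}:\ L^2\to L^2\subset\cW .
\end{equation}
In \eqref{eq:int}, $Z$ is Hilbert--Schmidt, $F$ is bounded and bounded below, $G$ is Volterra, and each $H_{[i]}$ is a sensor. Theorem~\ref{thm:test} uses nothing else about the model.

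A {\em linear law\/} is an element of the space $\cK$ of Volterra operators $K$ with $K_{ij}=0$ unless $j\preceq i$. It acts by $(K\dot y)(t)=\int_0^tK(t,s)\,dy(s)$. The space $\cK$ is a Hilbert space under $\|\cdot\|_2$ and, by transitivity of $\preceq$, an algebra. Each $K\in\cK$ generates the admissible control $(I-KG)^{-1}KH\omega$, and the operators in \eqref{eq:closed} inherit the four properties just listed. The function $J(K)=\|\bar Z\|_2^2$ is smooth, with derivative $2\,{\rm tr}(\Lambda^*\Delta\bar H)$ in the direction $\Delta\in\cK$. Therefore $K$ is a critical point if and only if
\begin{equation}\label{eq:stat}
[\Lambda_i\bar H_{[i]}^*]_+=0,\qquad i=1,\dots,N .
\end{equation}
We then call $K$ {\em stationary}.

\section{Signaling and a key lemma}\label{sec:key}

We need one known fact. For every signal $\theta$, the relative entropy of the law of $w+\int_0^\cdot\theta\,dt$ with respect to Wiener measure is at most $\frac12\E\|\theta\|^2$; see \cite{Follmer} and \cite[Proposition 1]{Lehec}. Apply this conditionally on $\xi$, and use the variational formula for relative entropy. For every measurable functional $\Psi$ with $\Psi(\omega+\theta)$ integrable, this gives
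\begin{equation}\label{eq:BD}
\E\,\Psi(\omega+\theta)\leq\log\E\,e^{\Psi(\omega)}+\tfrac12\E\|\theta\|^2 ,
\end{equation}
which is the easy half of the Bou\'e--Dupuis formula \cite{BD}. Since the shifted law is absolutely continuous, functionals defined almost surely can be evaluated at $\omega+\theta$. In particular, $(\omega+\theta)(e)=\omega(e)+\langle\theta,e\rangle$.

In the lemma below, $\kappa$ is the part of the observation that a station produces itself, and $\theta$ represents what it receives from the others.

\begin{lemma}\label{lem:key}
Let $H$ be a sensor and $\Lambda:\cW\to L^2$ a Hilbert--Schmidt operator with $[\Lambda H^*]_+=0$. Let $\theta$, $\kappa$, $v$ be signals, let
\[
\dot y=H\omega+H\theta+\kappa,
\]
and suppose that $\kappa$ and $v$ are adapted to the filtration of $y$. Then, for every $\mu>0$,
\begin{equation}\label{eq:key}
2\,\E\langle\Lambda\omega,v\rangle\geq-\E\|\mu\Lambda^*v+\mu^{-1}\theta\|^2 .
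\end{equation}
\end{lemma}

\begin{IEEEproof}
We first carry the whole drift back to the noise input. The process $\hat\theta:=\theta+H^{\rm -R}\kappa$ is a signal. If $y^0(\omega)$ denotes the path with $\dot y^0=H\omega$, then
\begin{equation}\label{eq:pullback}
y=y^0(\omega+\hat\theta).
\end{equation}
Let $\cN_t\subset\cW$ be the closure of the set of all $H^*g$ with $g$ supported in $[0,t]$. The restriction of $y^0$ to $[0,t]$ is a function of the variables $\omega(e)$, $e\in\cN_t$. Suppose that $f$ vanishes on $[0,t]$ and that $g$ is supported there. Then $\langle\Lambda^*f,H^*g\rangle=0$ by the hypothesis on $\Lambda$, and $\langle H^{\rm -R}f,H^*g\rangle=\langle f,g\rangle=0$. Thus both $\Lambda^*$ and $H^{\rm -R}$ map functions vanishing on $[0,t]$ into $\cN_t^\perp$.

Now take times $t_1\leq\dots\leq t_n$, deterministic functions $f_k$, $g_k$ vanishing on $[0,t_k]$, and bounded Borel functions $\alpha_k$ of the restriction of a path to $[0,t_k]$. Put
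\[
e_k:=\Lambda^*f_k+H^{\rm -R}g_k\in\cN_{t_k}^\perp,\qquad a(y):=\sum_k\alpha_k(y)e_k,
\]
and
\[
\Psi(\omega):=\sum_k\alpha_k(y^0(\omega))\,\omega(e_k)-\tfrac12\|a(y^0(\omega))\|^2 .
\]
We claim that $\E e^{\Psi(\omega)}=1$. Let $P_l$ be the orthogonal projection onto $\cN_{t_{l+1}}\ominus\cN_{t_l}$, where $\cN_{t_{n+1}}:=\cW$. Since $e_k=\sum_{l\geq k}P_le_k$, we have $\Psi=\sum_{l=1}^n\Psi_l$ with
\[
\Psi_l=\sum_{k\leq l}\alpha_k(y^0)\,\omega(P_le_k)-\tfrac12\Big\|\sum_{k\leq l}\alpha_k(y^0)P_le_k\Big\|^2 .
\]
The coefficients $\alpha_k(y^0)$, $k\leq l$, and the terms $\Psi_1,\dots,\Psi_{l-1}$ are functions of $\{\omega(e):e\in\cN_{t_l}\}$. The Gaussian variables $\omega(P_le_k)$ are independent of this family. Hence $e^{\Psi_l}$ has conditional expectation one given the family, and the claim follows.

Apply \eqref{eq:BD} with the shift $\hat\theta$. By \eqref{eq:pullback},
\[
\E\sum_k\alpha_k(y)\,\omega(e_k)+\E\langle\hat\theta,a(y)\rangle-\tfrac12\E\|a(y)\|^2\leq\tfrac12\E\|\hat\theta\|^2 .
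\]
The function $H^{\rm -R}g_k$ vanishes on $[0,t_k]$ by causality, and $\alpha_k(y)$ is $\cF_{t_k}$-measurable. Therefore $\E\{\alpha_k(y)\,\omega(H^{\rm -R}g_k)\}=0$. In terms of the simple processes $\tilde v=\sum_k\alpha_k(y)f_k$ and $\tilde\kappa=\sum_k\alpha_k(y)g_k$, the last inequality thus reads
\[
2\,\E\langle\Lambda\omega,\tilde v\rangle\leq\E\|a(y)-\hat\theta\|^2=\E\|\Lambda^*\tilde v+H^{\rm -R}(\tilde\kappa-\kappa)-\theta\|^2 .
\]
Both sides are mean-square continuous in $(\tilde v,\tilde\kappa)$, and such pairs are dense among the signals adapted to the filtration of $y$. Letting $\tilde\kappa\to\kappa$ and $\tilde v\to-\mu^2v$, and dividing by $-\mu^2$, we obtain \eqref{eq:key}.
\end{IEEEproof}

The essential feature of \eqref{eq:key} is that $\kappa$ does not appear in it. If $\theta=0$, we may let $\mu\to0$ and change the sign of $v$ to get $\E\langle\Lambda\omega,v\rangle=0$. This is the consequence of the key lemma of \cite{GL} on which the separation principle rests. If $\theta\neq0$, the cross term is of second order in $(v,\theta)$, however irregular the control laws may be.

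\section{Linear optimality}\label{sec:main}

\begin{defn}
Given $K\in\cK$, a {\em signaling operator\/} for station $i$ is a causal operator $\Theta_i:L^2\to L^2\subset\cW$ such that $(\bar G_{[i]}-\bar H_{[i]}\Theta_i)v$ depends only on the components $v_j$ with $j\preceq i$.
\end{defn}

Such an operator always exists. By \eqref{eq:rightinv} we may take
\begin{equation}\label{eq:canonical}
\Theta_iv=\bar H_{[i]}^{\rm -R}\sum_{j\not\preceq i}\bar G_{[i]j}\,v_j .
\end{equation}
Our first theorem reduces optimality among nonlinear laws to an inequality between deterministic quadratic forms.

\begin{thm}\label{thm:test}
Let $K$ be a stationary linear law with signaling operators $\Theta_i$. Suppose that there are numbers $\mu_i>0$ and $\gamma\leq1$ such that
\begin{equation}\label{eq:test}
\sum_{i=1}^N\|\mu_i\Lambda_i^*v_i+\mu_i^{-1}\Theta_iv\|^2\leq\gamma\,\|\bar Fv\|^2\qquad\text{for all } v\in L^2 .
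\end{equation}
Then every admissible control satisfies
\[
J(u)\geq J(K)+(1-\gamma)\,\E\|\bar F(u-K\dot y)\|^2 .
\]
In particular $K$ is optimal, and if $\gamma<1$ it generates the only optimal control.
\end{thm}

\begin{IEEEproof}
The deviation $v=u-K\dot y$ is a signal. Its components $v_j$, $j\preceq i$, are adapted to the filtration of $y_{[i]}$, and hence so is $\kappa:=(\bar G_{[i]}-\bar H_{[i]}\Theta_i)v$. By \eqref{eq:closed},
\[
\dot y_{[i]}=\bar H_{[i]}\omega+\bar H_{[i]}\Theta_iv+\kappa .
\]
In view of \eqref{eq:stat}, Lemma~\ref{lem:key} applies and gives
\[
2\,\E\langle\Lambda_i\omega,v_i\rangle\geq-\E\|\mu_i\Lambda_i^*v_i+\mu_i^{-1}\Theta_iv\|^2 .
\]
Insert this in \eqref{eq:square} and apply \eqref{eq:test} to each sample path of $v$. Uniqueness follows because $\bar F$ is bounded below.
\end{IEEEproof}

\begin{remark}\label{rem:smallgain}
Suppose that $\|\Lambda_i\|\leq\lambda$ for all $i$, $\sum_i\|\Theta_iv\|^2\leq\tau^2\|v\|^2$ and $\|\bar Fv\|^2\geq\beta\|v\|^2$, where $\lambda,\tau,\beta>0$. Taking $\mu_i^2=\tau/\lambda$, we see that \eqref{eq:test} holds with $\gamma<1$ as soon as
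\begin{equation}\label{eq:smallgain}
4\lambda\tau<\beta .
\end{equation}
Only operator norms enter here, so neither $T$ nor $N$ appears.
\end{remark}

\begin{remark}\label{rem:local}
Theorem~\ref{thm:test} remains valid if, in the definition of admissibility, $y_{[i]}$ is replaced by a process $s_i$ with $\dot s_i=\dot y_{[i]}+\kappa_i$, where the signals $\kappa_i$ and $u_j$, $j\preceq i$, are adapted to the filtration of $s_i$. Indeed, $y_{[i]}$ is then adapted to that filtration too, and in the proof we need only add $\kappa_i$ to $\kappa$.
\end{remark}

Next we show that the conclusion of the theorem of Ho and Chu survives perturbations which destroy its hypothesis.

\begin{thm}\label{thm:robust}
Fix $T$ and $\preceq$. Every partially nested problem \eqref{eq:system}, \eqref{eq:cost} has a neighborhood, in the uniform norm of the data $(A,B,C,D,E,X_0,Q,R,S)$, in which each problem has a unique optimal admissible control. This control is generated by a linear law.
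\end{thm}

\begin{IEEEproof}
For the partially nested problem, \eqref{eq:nested} says that $G\in\cK$. Since $\cK$ is an algebra, $K\mapsto\tilde K:=(I-KG)^{-1}K$ is a diffeomorphism of $\cK$, with inverse $\tilde K\mapsto(I+\tilde KG)^{-1}\tilde K$. In the new variable the cost is the quadratic function $\|Z+F\tilde KH\|_2^2$. Let $\tilde K_i$ be the $i$th block row of $\tilde K$, acting on $y_{[i]}$. Since $\tilde K_i=\tilde K_iH_{[i]}H_{[i]}^{\rm -R}$, there are $c,c'>0$ such that
\[
\|F\tilde KH\|_2^2\geq c\sum_i\|\tilde K_iH_{[i]}\|_2^2\geq c'\|\tilde K\|_2^2 .
\]
Hence $J$ has a minimizer $K^0$ on $\cK$, and its Hessian there is invertible.

The operators $Z$ and $G$ depend continuously on the data in the Hilbert--Schmidt norm, and $F$ and $H$ do so in the operator norm. The gradient and the Hessian of $J$ are therefore jointly continuous in $K$ and the data. By the implicit function theorem, all nearby problems have a stationary law $K$, which tends to $K^0$ as the perturbation tends to zero. The operators $\Lambda_i$, $\bar F$ and \eqref{eq:canonical} then converge in norm to those of the unperturbed problem. For that problem $\bar G\in\cK$, so \eqref{eq:canonical} vanishes. Thus $\tau\to0$, while $\lambda$ and $\beta$ can be kept fixed, and \eqref{eq:smallgain} holds in a neighborhood.
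\end{IEEEproof}

\begin{cor}\label{cor:short}
Given any problem \eqref{eq:system}, \eqref{eq:cost}, the optimal control is unique and linear after any one of the following changes: the horizon is made sufficiently short; $R$ is multiplied by a sufficiently large constant; $D$ is multiplied by a sufficiently large constant.
\end{cor}

\begin{IEEEproof}
Rescaling $[0,T]$ to $[0,1]$, and $(u,w,y)$ to $(\sqrt Tu,w/\sqrt T,y/\sqrt T)$, multiplies $A,Q$ by $T$ and $B,C,E$ by $\sqrt T$. Multiplying $R$ by $c^2$ is equivalent to dividing $B$ by $c$, and multiplying $D$ by $c$ is equivalent to dividing $C$ by $c$. In each case the data converge uniformly to those of a problem with $G=0$.
\end{IEEEproof}

The neighborhood in Theorem~\ref{thm:robust} might shrink as the horizon or the number of stations grows, since there is then more room for coding. For weakly coupled networks it does not. Fix a finite list of time-invariant subsystems
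\[
dx_i=(A_ix_i+B_iu_i)dt+E_i\,dw_i,\qquad dy_i=C_ix_i\,dt+d\tilde w_i,\qquad x_i(0)=0,
\]
with running cost $|M_ix_i|^2+|u_i|^2$ and no terminal cost. We assume that $(A_i,B_i)$ and $(A_i,E_i)$ are stabilizable and that $(C_i,A_i)$ and $(M_i,A_i)$ are detectable. Take $N$ subsystems from the list, repetitions allowed, with all Wiener processes independent and no sharing of data. This is a problem \eqref{eq:system}, \eqref{eq:cost} with $Q=M'M$ and block-diagonal $A$, $B$, $C$, $M$. An {\em $\varepsilon$-coupled network\/} is obtained by adding to each of these four matrices a block matrix whose block norms sum to at most $\varepsilon$ along every row and every column.

\begin{thm}\label{thm:network}
There is an $\varepsilon_0>0$, depending only on the list of subsystems, such that for all $N$, all $T$ and all $\varepsilon\leq\varepsilon_0$, every $\varepsilon$-coupled network has a unique optimal admissible control. This control is generated by a linear law.
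\end{thm}

\begin{IEEEproof}
Throughout, $c$ denotes positive constants that depend only on the list, and $\varepsilon$ is small in terms of these.

We first attach an observer to each station. Let $\Gamma_i(t)$ and $L_i(t)$ be the regulator gain and the Kalman gain of the isolated subsystem on $[0,T]$, and put
\begin{equation}\label{eq:observer}
\begin{split}
d\hat x_i&=(A_i\hat x_i+B_iu_i)dt+L_i\,dr_i,\qquad \hat x_i(0)=0,\\
dr_i&=dy_i-C_i\hat x_i\,dt,\qquad \tilde u_i=u_i-\Gamma_i\hat x_i .
\end{split}
\end{equation}
The network together with the observers is a model of the form \eqref{eq:int} with input $\tilde u$ and output $r$. For the rest of the proof $Z,F,H,G$ denote its operators, and $Z^0,F^0,H^0,G^0$ denote the corresponding block-diagonal operators without coupling. We have
\begin{equation}\label{eq:classical}
G^0=0,\qquad F^{0*}F^0=I,\qquad H^0H^{0*}=I,\qquad [F^{0*}Z^0H^{0*}]_+=0 .
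\end{equation}
The first identity holds because $x_i-\hat x_i$ does not depend on the input, and the second is completion of squares. The third says that the innovations are standard Wiener processes. The fourth is \eqref{eq:stat} for the law $\tilde u=0$, which is optimal without coupling by the separation theorem.

Next we introduce a norm. If $X$ is the sum of multiplication by $X_0(t)$ and an integral operator with kernel $X_1(t,s)$, let
\[
|X|_*:=\sup_t|X_0(t)|+16\sup_{t,s}\,(1+|t-s|)^2|X_1(t,s)| .
\]
For an $N\times N$ array of such operators, let $|X|_*$ be the largest row or column sum of the norms of the blocks. This norm is submultiplicative, because the convolution of $(1+|t|)^{-2}$ with itself is at most $16(1+|t|)^{-2}$. It dominates the operator norm and is invariant under adjoints. It does not increase when an integral operator $X$ is replaced by the block-diagonal part ${\rm diag}[X]_+$ of $[X]_+$.

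In the coordinates $(x_i,x_i-\hat x_i)$, the state matrix of an isolated subsystem with its observer is block triangular, with diagonal blocks $A_i+B_i\Gamma_i$ and $A_i-L_iC_i$. By the Appendix, the gains are bounded by $c$ and the transition matrices by $ce^{-(t-s)/c}$. Hence the integral operator $g^0$ whose kernel is the uncoupled transition matrix has $|g^0|_*\leq c$. The coupling changes the state, input and output matrices by at most $c\varepsilon$ in the norm $|\cdot|_*$. If $\Delta$ is the change in the state matrix, then $g^0$ is replaced by $(I-g^0\Delta)^{-1}g^0$. Consequently $Z^0$, $F^0$, $H^0$ have norm at most $c$, and
\begin{equation}\label{eq:close}
|Z-Z^0|_*+|F-F^0|_*+|H-H^0|_*+|G|_*\leq c\varepsilon .
\end{equation}

A block-diagonal Volterra operator $K$ is stationary when $\Phi(K):={\rm diag}[\bar F^*\bar Z\bar H^*]_+$ vanishes. Without coupling, $\Phi(K)=K$ by \eqref{eq:classical}. Expanding $(I-KG)^{-1}$ in a Neumann series and using \eqref{eq:close}, we see that on the ball $|K|_*\leq1$ the map $K\mapsto K-\Phi(K)$ is bounded by $c\varepsilon$ and has Lipschitz constant at most $c\varepsilon$. It therefore has a fixed point $K$, which is stationary. The closed-loop operators $\bar Z,\bar F,\bar H,\bar G$ of this law again satisfy \eqref{eq:close}. In particular,
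\[
\|\Lambda_i\|\leq c,\qquad \|\bar Fv\|^2\geq\tfrac12\|v\|^2,\qquad \|\bar G\|\leq c\varepsilon .
\]

To construct signaling operators we need right inverses with uniform bounds. Choose $W_i$ so that $A_i+E_iW_i$ is Hurwitz. Given $g\in L^2$, solve
\[
\dot\zeta=(A_i+E_iW_i)\zeta-L_ig,\qquad\zeta(0)=0,
\]
and let $U_ig$ be the noise input with $\dot w_i=W_i\zeta$, $\dot{\tilde w}_i=g-C_i\zeta$ and all other components zero. Without coupling this input produces $x_i-\hat x_i=\zeta$ and $\dot r_i=g$. Thus $U_i$ is a causal right inverse of $H^0_{[i]}$ with $\|U_i\|\leq c$. It follows that $\|\bar H_{[i]}U_i-I\|\leq c\varepsilon$, so
\[
\Theta_i:=U_i(\bar H_{[i]}U_i)^{-1}\bar G_{[i]}
\]
is causal and satisfies $\bar H_{[i]}\Theta_i=\bar G_{[i]}$. Moreover, $\sum_i\|\Theta_iv\|^2\leq c\|\bar Gv\|^2\leq c\varepsilon^2\|v\|^2$. Hence \eqref{eq:smallgain} holds for all $\varepsilon$ below a threshold that depends only on the list.

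It remains to return to the original variables. Let $u$ be admissible for the network. Let $\check x_i$ and $s_i$ be the state and the residual of the observer \eqref{eq:observer} when it is fed with $y_i$, but with $\Gamma_i\check x_i$ in place of $u_i$. Then $\dot s_i$ is obtained from $\dot y_i$ by the identity plus a Volterra operator, so $s_i$ and $y_i$ generate the same filtration. The signals $\tilde u_i$ and $\kappa_i:=C_i(\hat x_i-\check x_i)$ are adapted to it, and $\dot s_i=\dot r_i+\kappa_i$. By Remark~\ref{rem:local}, $J(u)\geq J(K)$, with equality only if $\tilde u=K\dot r$. Finally, $\tilde u_i=K_{ii}\dot r_i$ and \eqref{eq:observer} form a linear Volterra system driven by $y_i$. Its solution is a linear law from $y_i$ to $u_i$.
\end{IEEEproof}

\section{Linear optimality for two-stage problems}\label{sec:twostage}

We now show that nothing is lost in Lemma~\ref{lem:key} when one station acts once and a second station acts after it. In this section $\omega=(\xi,\eta)$, where $\xi$ and $\eta$ are independent standard Gaussian vectors, and
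\begin{equation}\label{eq:twostage}
y_1=\xi,\qquad y_2=H_1\xi+Gu_1+\eta,\qquad J=\E|Z\omega+Fu|^2 .
\end{equation}
Here $u_i$ is a Borel function of $y_i$, the dimensions are arbitrary, and $F$ has full column rank. Every zero-mean two-stage problem with a strictly convex quadratic cost takes this form, provided that its uncontrolled observations have a nonsingular joint covariance. One whitens $y_1$ and the part of the uncontrolled $y_2$ that is independent of $y_1$. The remaining noise only adds a constant to the cost.

For a linear law $u_i=K_iy_i$, the deviations $v_i=u_i-K_iy_i$ satisfy $z=\bar Z\omega+\bar Fv$ as before, and
\[
y_2=\bar H(\omega+\Theta v),\qquad \bar H:=\begin{bmatrix}\bar H_1&I\end{bmatrix},\quad \bar H_1:=H_1+GK_1,\quad \Theta v:=\begin{pmatrix}0\\Gv_1\end{pmatrix}.
\]
With $\Lambda=\bar F'\bar Z$, stationarity means that $\Lambda_1\omega$ is independent of $\xi$ and that $\Lambda_2\omega$ is independent of $\bar H\omega$. In that case \eqref{eq:square} reduces to
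\begin{equation}\label{eq:square2}
J(u)-J(K)=\E\left\{|\bar Fv|^2+2\langle\Lambda_2\omega,v_2\rangle\right\}.
\end{equation}

\begin{thm}\label{thm:twostage}
A linear law is optimal for \eqref{eq:twostage} among all Borel laws if and only if it is stationary and
\begin{equation}\label{eq:exact}
|\bar Fv|^2\geq2\langle\Lambda_2'v_2,\Theta v\rangle+2\,|\Lambda_2'v_2|\,|\Theta v|\qquad\text{for all vectors } v=(v_1,v_2).
\end{equation}
\end{thm}

To pass from \eqref{eq:exact} to \eqref{eq:test} we use a nonstrict form of Petersen's lemma \cite{Petersen}. We include its short proof.

\begin{lemma}\label{lem:petersen}
Let $X$ be symmetric and let $a,b$ be nonzero matrices. If $v'Xv\geq2|av||bv|$ for all $v$, then $X\geq\mu^2a'a+\mu^{-2}b'b$ for some $\mu>0$.
\end{lemma}

\begin{IEEEproof}
The largest eigenvalue $\varphi(s)$ of $e^sa'a+e^{-s}b'b-X$ tends to infinity as $|s|\to\infty$, so it has a minimizer $s$. The one-sided derivatives of $\varphi$ are the extreme values of $e^s|av|^2-e^{-s}|bv|^2$ over unit vectors in the top eigenspace. At the minimizer this form cannot be definite on that eigenspace, so it vanishes at some unit eigenvector $v$. Then $\varphi(s)=2|av||bv|-v'Xv\leq0$.
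\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:twostage}]
Suppose that the law is stationary and that \eqref{eq:exact} holds. If $\Lambda_2=0$ or $G=0$, the second term in \eqref{eq:square2} has zero mean and the law is optimal. Otherwise Lemma~\ref{lem:petersen} gives a $\mu>0$ such that
\begin{equation}\label{eq:test2}
|\mu\Lambda_2'v_2+\mu^{-1}\Theta v|^2\leq|\bar Fv|^2\qquad\text{for all } v .
\end{equation}
Consider any law of finite cost, and let $v$ be its deviation. To apply Lemma~\ref{lem:key}, take $T=2$, realize $\eta$ as $w(1)$, and embed the noise space isometrically in $\cW$ by $(p,q)\mapsto(p,1_{[0,1]}q)$. Use the sensor $e\mapsto1_{[0,1]}\bar H_1e_0+e_1$, the shift $\theta=1_{[0,1]}Gv_1$, and $\kappa=0$. Then $y(1)=y_2$. The unshifted observation path is a function of $\bar H\omega$, the Brownian bridge of $w$ on $[0,1]$, and the later increments of $w$. It is therefore independent of $\Lambda_2\omega$. Thus the lemma applies to the processes $1_{(1,2]}\Lambda_2\omega$ and $1_{(1,2]}v_2$, and yields
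\[
2\,\E\langle\Lambda_2\omega,v_2\rangle\geq-\E|\mu\Lambda_2'v_2+\mu^{-1}\Theta v|^2 .
\]
By \eqref{eq:square2} and \eqref{eq:test2}, the linear law is optimal.

Conversely, an optimal linear law is stationary. Suppose that \eqref{eq:exact} fails for some vector $v$, and put $\ell:=\Lambda_2'v_2$ and $\theta:=\Theta v$. Both vectors are nonzero, and $\ell\in\ker\bar H$ by stationarity. Let $b:=-c|\theta|\ell/|\ell|$, where $c\in(0,1)$ is so close to one that
\[
\delta:=|\bar Fv|^2+2\langle\ell,b-\theta\rangle<0 .
\]
Let $P$ be the orthogonal projection onto $\ker\bar H=\{(p,-\bar H_1p)\}$. No nonzero element of this kernel is orthogonal to all vectors $(p,0)$, so $p\mapsto P(p,0)$ maps onto the kernel. Choose $\omega_0=(p,0)$ with $P(\omega_0+\theta)=b$, and set $m:=\bar H(\omega_0+\theta)$. Then $\langle\ell,\omega_0\rangle=\langle\ell,b-\theta\rangle$. Since $\omega_0\perp\theta$, we also have
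\begin{equation}\label{eq:detect}
m'(\bar H\bar H')^{-1}m=|(I-P)(\omega_0+\theta)|^2=|p|^2+|\theta|^2-|b|^2>|p|^2 .
\end{equation}

For large $n$, let the first station deviate by $nv_1$ on the event
\[
\mathsf{A}:=\{|\xi-np|\leq1\},
\]
and let the second deviate by $nv_2$ on the event
\[
\mathsf{B}:=\{|y_2-nm|\leq\sqrt n\}.
\]
Otherwise both follow the linear law. On $\mathsf A$ we have $y_2=nm+\bar H_1(\xi-np)+\eta$, so $\Prob(\mathsf B\mid\mathsf A)\to1$. On $\mathsf A$ we also have $\langle\ell,\omega\rangle=n\langle\ell,\omega_0\rangle+O(1+|\eta|)$. Hence $\mathsf A$ contributes
\[
n^2\,\Prob(\mathsf A)\,(\delta+o(1))
\]
to \eqref{eq:square2}, where $\log\Prob(\mathsf A)=-\frac12n^2|p|^2+O(n)$.

Outside $\mathsf A$ we have $y_2=\bar H\omega$. There the integrand in \eqref{eq:square2} vanishes unless the event $\mathsf B_0:=\{|\bar H\omega-nm|\leq\sqrt n\}$ occurs. This event is independent of $\Lambda_2\omega$, so the complement of $\mathsf A$ contributes $O(n^2)\Prob(\mathsf B_0)$. Now
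\[
\log\Prob(\mathsf B_0)=-\tfrac12n^2\,m'(\bar H\bar H')^{-1}m+o(n^2),
\]
and \eqref{eq:detect} shows that $\Prob(\mathsf B_0)/\Prob(\mathsf A)\to0$. Thus \eqref{eq:square2} is negative for large $n$, and the linear law is not optimal.
\end{IEEEproof}

Rare signals of large amplitude are familiar from the theory of capacity per unit cost \cite{Verdu}. The idea of placing them on a rare large value of a known disturbance appears in \cite{LV}.

\begin{cor}\label{cor:wits}
In Witsenhausen's problem, an affine law is optimal if and only if either $k\geq2$, or $k<2$ and
\[
\sigma\leq\frac{1}{(2-\rho_k)\sqrt{1-\rho_k^2}},
\]
where $\rho_k$ is the unique root in $(0,1)$ of $\rho(2-\rho)(1+\rho)^2=k^2$.
\end{cor}

\begin{IEEEproof}
Constant terms can only increase the cost, so it suffices to consider linear laws. Write $x_1=t\xi$ and $\rho:=t/\sqrt{1+t^2}$. The best second gain is $K_2=\rho^2$, and the cost is then $k^2(t-\sigma)^2+\rho^2$. Its derivative in $t$ is $2k^2(\psi(t)-\sigma)$, where
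\[
\psi(t):=t+\frac{t}{k^2(1+t^2)^2}.
\]
The stationary laws thus correspond to the solutions of $\psi(t)=\sigma$. At least one solution exists, and all are positive. For these laws
\[
\bar Fv=\begin{pmatrix}kv_1\\(1-\rho^2)v_1-v_2\end{pmatrix},\qquad
\Lambda_2'=\begin{pmatrix}-(1-\rho^2)t\\ \rho^2\end{pmatrix},\qquad
\Theta v=\begin{pmatrix}0\\v_1\end{pmatrix},
\]
and $|\Lambda_2'|=\rho$. Condition \eqref{eq:exact} becomes
\[
\big(k^2+(1-\rho^2)^2\big)v_1^2+v_2^2\geq2v_1v_2+2\rho|v_1v_2| .
\]
This holds for all $v$ if and only if
\[
k^2\geq(1+\rho)^2-(1-\rho^2)^2=\rho(2-\rho)(1+\rho)^2 .
\]
The right side increases from $0$ to $4$ on $[0,1]$, which settles the case $k\geq2$.

For $k<2$ the condition is $t\leq t_k:=\rho_k/\sqrt{1-\rho_k^2}$. Hence a linear law is optimal if and only if $\sigma\in\psi((0,t_k])$. Each $t\in(0,t_k]$ minimizes the cost for $\sigma=\psi(t)$, so $\psi'(t)\geq0$ on this interval. Its image is therefore $(0,\psi(t_k)]$, and
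\[
\psi(t_k)=\frac{\rho_k}{\sqrt{1-\rho_k^2}}\left(1+\frac{(1-\rho_k)^2}{\rho_k(2-\rho_k)}\right)=\frac1{(2-\rho_k)\sqrt{1-\rho_k^2}} .
\]
\end{IEEEproof}

This is the curve \eqref{eq:curve}. An affine law is optimal for every $k$ exactly when $\sigma\leq\frac12$, and for every $\sigma$ exactly when $k\geq2$. In particular, the value $0.564$ in Example~\ref{ex:wits} can be replaced by $2$, and by no larger number. For the customary benchmark $k=0.2$, affine laws cease to be optimal at $\sigma\approx0.505$.

\section{Conclusions}

Once the inputs to a station are carried back to the noise, its own feedback drops out and the messages of the other stations become a shift of the noise path. The benefit of these messages is of second order in the deviations from a stationary linear law, and so is their cost. Linear optimality therefore follows from a comparison of two quadratic forms, and it persists under small couplings that destroy nestedness. For two stages the comparison is exact. We do not know a necessary and sufficient condition for more stages, and our results do not identify the optimal law when it is nonlinear.

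\section{Appendix}

We verify the bounds on the gains and transition matrices used in the proof of Theorem~\ref{thm:network}. The argument is standard. We drop the index $i$, and $c$ denotes constants independent of $T$.

The regulator gain is $\Gamma=-B'P$, where
\[
-\dot P=A'P+PA-PBB'P+M'M,\qquad P(T)=0 .
\]
The number $x(s)'P(s)x(s)$ is the optimal deterministic cost on $[s,T]$. Comparison with a fixed stabilizing feedback gives $0\leq P\leq cI$. Along a solution of $\dot x=(A+B\Gamma)x$, with $u=\Gamma x$, we thus have
\[
\int_s^T(|Mx|^2+|u|^2)\,dt\leq c|x(s)|^2 .
\]
Choose $W$ so that $A+WM$ is Hurwitz, and write $\dot x=(A+WM)x-WMx+Bu$. It follows that
\[
\sup_{s\leq t\leq T}|x(t)|^2+\int_s^T|x|^2dt\leq c|x(s)|^2 .
\]
Applying the bound on the supremum from each intermediate time gives
\[
(t-s)|x(t)|^2\leq c\int_s^t|x(\tau)|^2d\tau\leq c^2|x(s)|^2 .
\]
Hence $|x|$ is at least halved over every interval of length $4c^2$, which proves exponential decay uniformly in $T$.

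The Kalman gain is $L=\Sigma C'$, where $\dot\Sigma=A\Sigma+\Sigma A'-\Sigma C'C\Sigma+EE'$ and $\Sigma(0)=0$. The function $\Sigma(T-t)$ solves the regulator equation for $(A',C',E')$. The transition matrix of $A-LC$ from $s$ to $t$ is the transpose of the transition matrix of that regulator from $T-t$ to $T-s$. The same bounds therefore hold for the filter.

\end{document}
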